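# Four appearance probabilities and the eightfold degeneracy of long baseline experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine which sets of four appearance probabilities fix $\theta_{13}$, $\theta_{23}$, $\delta$ and the mass hierarchy for all true values, without reactor or disappearance data. In the second order formula three probabilities are never enough, and two $\nu,\bar\nu$ pairs are enough precisely when four associated points form a non-isosceles trapezoid. This identifies every constant density $\nu,\bar\nu$ pair that completes the JPARC measurement at the oscillation maximum. I also prove, to all orders, that four probabilities at the JPARC baseline determine the parameters uniquely in a domain containing their allowed ranges.

## 1. Introduction

The probabilities $P(\nu_\mu\to\nu_e)$ and $P(\bar\nu_\mu\to\bar\nu_e)$ at one energy admit fake solutions of three types: intrinsic, sign of $\Delta m^2_{31}$, and $\theta_{23}$ octant. Together they make up the eightfold degeneracy [1]. Yasuda [2] asked what should be added to a JPARC run at the oscillation maximum. He recommended a reactor experiment or the silver channel for the octant, and a longer baseline for the sign.

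The work closest to the present one is that of Barger, Marfatia and Whisnant [3]. Taking $\sin^22\theta_{23}$ as known, they found that four appearance measurements leave fake solutions at isolated true values, and that $\nu$ and $\bar\nu$ at two energies can avoid these if $\sin^22\theta_{13}\ge0.002$. Other studies have located the fake solutions in the second order formula [4,5], or have treated them with the magic baseline [6], two detectors [7], or reactor and disappearance data [8].

Here I remove both the threshold in $\theta_{13}$ and the input on $\theta_{23}$, give a necessary and sufficient condition, and then go beyond the second order formula. As in [2], the discussion concerns probabilities for monoenergetic beams. The angle $\theta_{12}$, the sizes of the mass splittings and the density are taken as known.

## 2. Determination of $\sin^22\theta_{13}$ and $\theta_{23}$

Let $s\in[0,1]$ be the fraction of the path travelled, and define

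$$v(s)=\sqrt2G_FN_eL,\qquad \Phi(s)=\int_0^sv,\qquad A=\tfrac12\Phi(1),$$

$$\Delta=\frac{|\Delta m^2_{31}+\Delta m^2_{32}|L}{8E},\qquad \alpha=\frac{2\Delta m^2_{21}}{|\Delta m^2_{31}+\Delta m^2_{32}|},\qquad \sigma={\rm sgn}(\Delta m^2_{31}).$$

Put $t=s_{13}^2$ and $c=\cos2\theta_{12}$, and let $d=\Delta$ for $\nu$ and $d=-\Delta$ for $\bar\nu$. Up to a common phase, and complex conjugation in the $\bar\nu$ case, the evolution is generated by

$$U\,{\rm diag}(-\alpha d,\alpha d,2\sigma d)\,U^\dagger+{\rm diag}(v,0,0).$$

The mixing enters the appearance amplitude through

$$Z=2\sigma U_{e3}U^*_{\mu3}=\sigma s_{23}\sin2\theta_{13}\,e^{-i\delta},\qquad x=|Z|,$$

$$y=\alpha(U_{e2}U^*_{\mu2}-U_{e1}U^*_{\mu1})=\alpha\left(c_{13}c_{23}\sin2\theta_{12}+\tfrac12\sigma cZ\right).\tag{1}$$

In vacuum the $\nu_\mu\to\nu_e$ amplitude is $-id(Zf_\gamma+yf_\beta)$ and the $\nu_e\to\nu_e$ amplitude is $K$, where

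$$f_\gamma=\frac{i(e^{-2i\sigma ds}-\cos\alpha ds)}{2\sigma d},\qquad f_\beta=\frac{\sin\alpha ds}{\alpha d},$$

$$K=(1-t)(\cos\alpha ds+ic\sin\alpha ds)+te^{-2i\sigma ds}.$$

The integral form of the evolution equation then gives, exactly,

$$P=\Delta^2|Z\gamma(1)+y\beta(1)|^2,\qquad \chi(s)+i\int_0^sK(s-s')v(s')\chi(s')\,ds'=f_\chi(s)\quad(\chi=\gamma,\beta).\tag{2}$$

The usual second order formula [9] follows by setting $t=\alpha=0$ in $\gamma,\beta$ and taking $y=\alpha c_{23}\sin2\theta_{12}$. Then $K=1$, and (2) is solved in terms of $F(d)=\int_0^1e^{i\Phi(s)-2ids}ds$. I assume $F(0)\ne0$, which excludes the magic baseline. One finds

$$p\equiv\frac{P}{\Delta^2|F(0)|^2}=|y+Zw(\sigma d)|^2=x^2|q-w(\sigma d)|^2,\qquad w(d)=\frac{F(d)}{F(0)},\quad q=-\frac yZ.\tag{3}$$

For constant density, with ${\rm sinc}\,z=\sin z/z$,

$$w(d)=e^{-id}g(d),\qquad g(d)=\frac{{\rm sinc}(d-A)}{{\rm sinc}\,A}.\tag{4}$$

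Thus the $k$th experiment measures the distance from $q$ to a known point $w_k^\sigma=w_k(\sigma d_k)$, up to the common scale $x$. Its result is linear in the rank one matrix $X$ with diagonal entries $X_1=x^2$, $X_2=|y|^2$ and off-diagonal entry $W=Zy^*$:

$$p_k=(M^\sigma X)_k=X_1|w_k^\sigma|^2+X_2+2\,{\rm Re}(Ww_k^\sigma).\tag{5}$$

I call a set of measurements *degeneracy-free* if (3) determines $\sigma,\theta_{13},\theta_{23},\delta$ throughout $0<\theta_{13}<\theta_{\max}$, $0<\theta_{23}\le\pi/2$. Here $\theta_{\max}\le\pi/4$ is arbitrary, and $\delta$ is ignored at $\theta_{23}=\pi/2$, where it is unphysical. In this domain $\sigma$ and $X$ determine the parameters. Every sufficiently small positive rank one $X$ with $X_1>0$ occurs, so any pair of solutions can be scaled into the domain.

Suppose that the points $w_k^\sigma$ lie on a circle of centre $o$ and radius $r$. The inverse point $q'=o+r^2/(q-o)^*$ satisfies

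$$|q'-w_k^\sigma|=\frac{r}{|q-o|}\,|q-w_k^\sigma|$$

for every $k$. Hence $q'$ and $x'=x|q-o|/r$ form a fake solution. If the points lie on a line, reflection does the same; the ambiguity $\delta\leftrightarrow\pi-\delta$ is an example. Three points always lie on a circle or a line, so three appearance probabilities are never degeneracy-free.

Four points lie on a circle or a line exactly when the columns $|w|^2$, $1$, ${\rm Re}\,w$, ${\rm Im}\,w$ are dependent. Otherwise $M^\sigma$ is invertible, and for a known hierarchy the intrinsic and octant degeneracies are both absent. This is the two-dimensional case of phase retrieval [10].

The lower bound does not depend on the approximation.

**Result 1.** *Take any three exact oscillation probabilities, with any baselines and density profiles, one of which is for $\nu_e\leftrightarrow\nu_\mu$ or $\nu_e\leftrightarrow\nu_\tau$ (or the antineutrinos). Let $\theta_{13}$ range over any open interval and let $\theta_{23},\delta$ be unrestricted. Then the three probabilities fail to determine the parameters for some true values, even if the hierarchy is known.*

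*Proof.* The pair $(c_{23},s_{23}e^{-i\delta})$, taken up to a phase, is a point of a sphere, and all probabilities are continuous on the 3-manifold (interval) $\times$ (sphere). The matter term commutes with the 2–3 rotation and with the phase matrix carrying $\delta$. For fixed $\theta_{13}$, the appearance amplitude therefore has the form $ac_{23}+bs_{23}e^{\pm i\delta}$ up to a phase, and it vanishes somewhere on the sphere. By invariance of domain [11], a continuous injective map from a 3-manifold to $\mathbb R^3$ has an open image. Our image lies in $P\ge0$ and meets $P=0$, so it is not open. ∎

## 3. Determination of sgn$(\Delta m^2_{31})$ and $\delta$

The unknown hierarchy need not cost a fifth measurement. In this section I use the second order formula, and each measurement may have its own baseline and profile.

**Result 2.** *Four appearance probabilities are degeneracy-free if and only if both of the following hold.*

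*(i) For each $\sigma$, the four points $w_k^\sigma$ lie on no circle or line.*

*(ii) There are real weights $l_k$ such that $\sum_kl_kp_k=b_\sigma x^2$ identically, with $b_+>0>b_-$.*

*Proof.* If both hold, the sign of $\sum l_kp_k$ gives $\sigma$, and inverting $M^\sigma$ gives $X$.

Conversely, let the set be degeneracy-free. Condition (i) was shown to be necessary in Sec. 2, so $M^\pm$ are invertible. Let $C^\pm\subset\mathbb R^4$ be the images of the cone of positive semidefinite $2\times2$ matrices. Their boundaries are the images of the matrices of rank at most one. Both boundaries contain the ray $R$ of purely solar data, $X_1=W=0$. Any other common boundary point would be a sign degeneracy, so there is none.

The set $\partial C^+\setminus R$ is connected and does not meet $\partial C^-$. It contains a point with $p_1=0$, obtained at $q=w_1^+$, whereas $p_1>0$ in the interior of $C^-$. It therefore lies outside $C^-$. In the same way $\partial C^-\setminus R$ lies outside $C^+$. The interior of $C^-$ is connected, misses $\partial C^+$, and is not contained in $C^+$. Hence the two interiors are disjoint.

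The cones are convex, so there is an $l\ne0$ with $l\cdot p\ge0$ on $C^+$ and $l\cdot p\le0$ on $C^-$. This functional vanishes on $R$. Thus $l\cdot M^+X$ is a nonzero positive semidefinite form in $(Z,y)$ with no $|y|^2$ term, and must equal $b_+x^2$ with $b_+>0$. The same argument gives $b_-<0$. ∎

At the magic baseline [6] a single probability is proportional to $x^2$. Result 2 says that every successful set of four must reproduce this property by a linear combination.

Now consider two experiments $a$ and $b$, each of which measures $P$ and $\bar P$ at one energy. Call the segment from $w_j(-\Delta_j)$ to $w_j(\Delta_j)$ the *chord* of experiment $j$. Reversing the hierarchy at fixed $Z$ exchanges the ends of each chord, that is, it exchanges $P$ and $\bar P$ (cf. [4,5]).

**Result 3.** *Two such experiments are degeneracy-free if and only if their chords are parallel and the four ends lie on no circle or line. That is, the ends must form a proper trapezoid that is not isosceles.*

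*Proof.* The second condition is (i), and it implies that both chords are nonzero. If they are not parallel, their perpendicular bisectors meet at some $q$. There $P=\bar P$ in both experiments, so the opposite hierarchy gives the same data.

If they are parallel, choose $l=(l_a,-l_a,l_b,-l_b)\ne0$ with $\sum l_kw_k^+=0$. Since $\sum l_k=0$, Eq. (5) gives $l\cdot p=b_+x^2$ for $\sigma=+$, and $b_+\ne0$ because $M^+$ is invertible. The exchange of ends gives $b_-=-b_+$. Reversing $l$ if necessary gives (ii). ∎

A generic choice of two energies thus always has a sign degeneracy somewhere, and one tuning condition removes it for every $\theta_{13}>0$.

This settles the question of [2] for a second $\nu,\bar\nu$ pair. Let experiment $a$ be JPARC, with $\Delta_a=\pi/2$ and constant density, $0<A_a<\pi/2$. Its points are $-iu$ and $i\bar u$, where

$$u=\frac{A_a\cot A_a}{\pi/2-A_a},\qquad \bar u=\frac{A_a\cot A_a}{\pi/2+A_a}.$$

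**Result 4.** *A second experiment in constant density, with $0<A_b<\pi/2$, makes the set degeneracy-free if and only if*

$$\Delta_b\cot\Delta_b=A_b\cot A_b,\qquad \Delta_b>\pi.\tag{6}$$

*Proof.* The JPARC chord is imaginary, so by (4) we need $[g(\Delta_b)-g(-\Delta_b)]\cos\Delta_b=0$. If $\cos\Delta_b=0$, all four points are collinear. So we need $g(\Delta_b)=g(-\Delta_b)\equiv g_b$, and also $g_b\sin\Delta_b\ne0$ for the chord to be nonzero.

In that case the two new points are complex conjugates off the imaginary axis. A circle through them has a real centre, and cannot contain both $-iu$ and $i\bar u$ because $u\ne\bar u$. These conditions are therefore also sufficient.

For $\sin2\Delta_b\ne0$, the equality $g(\Delta_b)=g(-\Delta_b)$ is equivalent to $\Delta_b\cot\Delta_b=A_b\cot A_b$ with $\Delta_b\ne A_b$. The function $\Delta\cot\Delta$ decreases on $(0,\pi)$, so all such roots exceed $\pi$. They have $\sin2\Delta_b\ne0$, and this also excludes $g_b=0$. ∎

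The lowest root is $\Delta_b\simeq4.5$. For a splitting of $2.5\times10^{-3}\,{\rm eV}^2$ it corresponds to 0.21 GeV at 295 km, 0.77 GeV at 1100 km and 0.91 GeV at 1300 km. The last value is the magic energy of Bernabéu and Segarra [12], where the matter-induced CP asymmetry vanishes. Result 4 shows that the second pair *must* be measured at such a zero, and that it then removes all three degeneracies.

The solution is explicit. In order,

$$xy\sin\delta=\frac{\bar p_b-p_b}{4g_b\sin\Delta_b},\qquad \sigma x^2=\frac{p_a-\bar p_a}{u^2-\bar u^2}+\frac{2xy\sin\delta}{u-\bar u},$$

$$y^2=\frac{p_a+\bar p_a-(u^2+\bar u^2)x^2}{2}+\sigma(u-\bar u)\,xy\sin\delta,\qquad \sigma xy\cos\delta=\frac{p_b+\bar p_b-2y^2-2g_b^2x^2}{4g_b\cos\Delta_b}.$$

Neither constant density nor a second baseline is essential.

**Result 5.** *For every profile with $F(0)\ne0$ and $\sin2A\ne0$, there are two energies at that one baseline whose $P$ and $\bar P$ are degeneracy-free. The hypotheses hold whenever $v\ge0$ and $0<A<\pi/2$, however short the baseline.*

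*Proof.* The last claim follows from ${\rm Im}\,F(0)=\int\sin\Phi>0$. Since $F$ and $w$ differ by a constant factor, we may apply Result 3 to $F$. Integration by parts and the Riemann–Lebesgue lemma give

$$F(d)=e^{i(A-d)}\frac{\sin(d-A)}{d}+o(1/|d|).$$

Up to terms that vanish as $\Delta\to\infty$, it follows that

$$i\Delta[F(\Delta)-F(-\Delta)]=1-e^{2iA}\cos2\Delta,$$

$$\Delta^2\left[|F(\Delta)|^2-|F(-\Delta)|^2\right]=-\sin2\Delta\sin2A,$$

$$\Delta^2\,{\rm Im}[F(\Delta)F(-\Delta)^*]=-\sin2\Delta\sin(\Delta-A)\sin(\Delta+A).$$

Choose $\Delta_0\in(0,\pi/2)$ with $\sin(\Delta_0\pm A)\ne0$, and fix $\Delta_a=\Delta_0+m\pi$ with $m$ large. The last two relations show that neither the bisector nor the line of the first chord passes through the origin.

As $\Delta$ runs over $[n\pi,(n+\frac12)\pi]$, the right side of the first relation traces a segment whose line avoids the origin. The vector $i\Delta_a[F(\Delta_a)-F(-\Delta_a)]$ points to an interior point of this segment. By continuity, for each large $n$ that interval contains a $\Delta_b$ whose chord is nonzero and parallel to the first.

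The second chord shrinks to the origin as $n\to\infty$. For large $n$ the two chords therefore have different lines and different bisectors, and Result 3 applies. ∎

For a general profile this argument gives no upper bound on $\Delta_a$ and $\Delta_b$.

## 4. Determination to all orders

The exact probabilities (2) are also linear in $X$, now with the complex $y$ of (1). With the normalization of (3), write them as $p=M(t)X$. For a given hierarchy, the matrix $M(t)$ depends on the unknowns only through $t$.

By (1), $Y\equiv c_{13}^2c_{23}^2$ is a linear function of $X$:

$$Y(X)=\frac{X_2-\sigma\alpha c\,{\rm Re}\,W+\alpha^2c^2X_1/4}{\alpha^2\sin^22\theta_{12}},\qquad X_1=4t(1-t-Y).\tag{7}$$

Two parameter sets with the same hierarchy therefore obey

$$X_1-X_1'+4t\,Y(X-X')=4(t-t')\left(s_{23}'^2c_{13}'^2-t\right).\tag{8}$$

Equations (1) and (7) also show that $\sigma$, $t$ and $X$ determine the parameters.

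Every set satisfying Result 2 remains free of degeneracy in the exact theory for small enough $\alpha$, in any fixed range $N^{-1}\le s_{13}/\alpha\le N$, $s_{23}^2\ge N^{-1}$. Indeed, $M$ is smooth in $t$ and $\alpha$, and $X_1$ is of order $\alpha^2$ in this range. Thus $l\cdot p=b_\sigma X_1+O(\alpha^3)$ still gives the hierarchy. Equal data then imply $X-X'=O(\alpha^2)(t-t')$. The left side of (8) is $O(\alpha^2)(t-t')$, which forces $t=t'$ and hence $X=X'$.

The physical values require explicit estimates. I take the JPARC baseline with constant density and $A=0.074$ (295 km, $2.6\ {\rm g/cm^3}$). I choose $\Delta_a=2.7$, and let $\Delta_b=3.5321$ (to the digits shown) be the value at which the chords (4) are parallel. The energies are about 0.35 and 0.26 GeV, on either side of the first oscillation minimum. Let $k=1,\dots,4$ stand for $d=\Delta_a,-\Delta_a,\Delta_b,-\Delta_b$.

**Result 6.** *Fix $0.029\le\alpha\le0.032$ and $0.29\le s_{12}^2\le0.33$. In the domain*

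$$s_{13}^2\le0.026,\qquad s_{13}\tan\theta_{23}\ge0.1,\qquad \delta\ \text{arbitrary},\qquad \sigma=\pm,$$

*these four exact probabilities determine $\sigma,\theta_{13},\theta_{23},\delta$ uniquely. With the weights $l_k$ tabulated below, they satisfy*

$$\Big|\sum_kl_kp_k-\sigma x^2\Big|\le0.52\,x^2.\tag{9}$$

The domain contains the $3\sigma$ ranges of $\theta_{13}$, $\theta_{23}$ and $\delta$ found in [13].

*Proof.* Take $\sigma=+$. For $\sigma=-$ the same estimates hold after exchanging $1\leftrightarrow2$ and $3\leftrightarrow4$, which reverses the sign of $l$.

*(a) The second order matrix.* Write $M_0$ for the matrix (5). Its inverse is

$$X_1=\sum l_kp_k,\qquad X_2=\sum m_kp_k,\qquad W=\sum n_kp_k,$$

with the following coefficients, obtained from (4) and (5).

| $k$ | $w_k^+$ | $l_k$ | $m_k$ | $n_k$ |
|---|---|---|---|---|
| 1 | $-0.16990-0.08032i$ | $32.56$ | $-0.3730$ | $0.043+1.482i$ |
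| 2 | $-0.11723+0.05542i$ | $-32.56$ | $0.7835$ | $-2.168-2.306i$ |
| 3 | $0.08331-0.03429i$ | $-54.14$ | $1.2408$ | $-0.282+3.580i$ |
| 4 | $0.11498+0.04733i$ | $54.14$ | $-0.6513$ | $2.407-2.756i$ |

Put $\rho=0.16$. For any Hermitian $X$ define

$$\|X\|=\max\left(|X_1|,\ |X_2|/\rho^2,\ |W|/\rho\right).$$

The table shows that $|m_k|\le\rho^2|l_k|$ and $|n_k|\le\rho|l_k|$, so

$$\|X\|\le\sum_k|l_k|\,|(M_0X)_k|.\tag{10}$$

In our domain, (1) gives $|y|/x\le0.032\,(0.941/0.2+0.21)<\rho$. Hence $\|X\|=X_1$ for every physical $X$.

*(b) Errors of the amplitudes.* Let $\chi=\gamma+\eta\beta$ with complex $|\eta|\le\rho$, and let $f$ be the corresponding source in (2). A subscript 0 denotes $t=\alpha=0$, and $*$ denotes convolution in $s$.

The equation $\chi+ivK*\chi=f$ has the solution $\chi=f-ivS_{ee}*f$. Here $S_{ee}$ is the survival amplitude in matter, which satisfies $S_{ee}+ivK*S_{ee}=K$ and $|S_{ee}|\le1$. The difference $\chi-\chi_0$ obeys the same equation with source $f-f_0-iv(K-1)*\chi_0$. With $\|\cdot\|_2$ the $L^2[0,1]$ norm, the Cauchy–Schwarz inequality gives

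$$\sup|\chi-\chi_0|\le(1+v)\left(\sup|f-f_0|+v\|K-1\|_2\|\chi_0\|_2\right).\tag{11}$$

Next, $\partial_tK=-2i\sigma d\,(f_\gamma+\frac12\sigma c\alpha f_\beta)$. Differentiating (2) gives the exact relation

$$\partial_t\chi=-2v\sigma d\,\left(\gamma+\tfrac12\sigma c\alpha\beta\right)*\chi.\tag{12}$$

To evaluate these, put $\mu=\alpha\Delta$ and $D=|\sigma d-A|$. Then $|\gamma_0|=|\sin Ds|/D$ and $|\beta_0|\le s$, and

$$\|\gamma_0\|_2^2=\frac{1-{\rm sinc}\,2D}{2D^2},\qquad \|\chi_0\|_2\le\|\gamma_0\|_2+\frac{\rho}{\sqrt3},$$

$$|f-f_0|\le\frac{\mu^2}{4\Delta}+\frac{\rho\mu^2}{6},\qquad \|K-1\|_2\le\frac{c\mu}{\sqrt3}+\frac{\mu^2}{\sqrt{20}}+t\sqrt{2-2\,{\rm sinc}\,2\Delta}.$$

With $v=0.148$, $c\le0.42$, $\alpha\le0.032$ and $t\le0.026$, the upper bounds are:

| | $\Vert\gamma_0\Vert_2$ | $\Vert\chi_0\Vert_2$ | $\sup\vert f-f_0\vert$ | $\Vert K-1\Vert_2$ |
|---|---|---|---|---|
| $\Delta_a$ | 0.291 | 0.384 | 0.0009 | 0.062 |
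| $\Delta_b$ | 0.196 | 0.289 | 0.0013 | 0.066 |

Equation (11) gives $\sup|\chi-\chi_0|\le\epsilon\,{\rm sinc}\,A$ with $\epsilon=0.0051$. Since $c\alpha/2<\rho$, this also bounds the first factor in (12):

$$\left\|\gamma+\tfrac12\sigma c\alpha\beta\right\|_2\le\|\gamma_0\|_2+0.009.$$

Then (12) gives $|\partial_t\chi|\le\epsilon'\,{\rm sinc}\,A$, with $\epsilon'=0.094$ at $\Delta_a$ and $\epsilon'=0.064$ at $\Delta_b$.

*(c) Errors of the probabilities.* Maximizing over $\eta$ turns these into bounds on $|\gamma-\gamma_0|+\rho|\beta-\beta_0|$ and $|\partial_t\gamma|+\rho|\partial_t\beta|$. Put $h_k=|w_k^+|+\rho$. Expanding $X_1|\gamma|^2+X_2|\beta|^2+2\,{\rm Re}(W\gamma\beta^*)$ gives, for any Hermitian $X$,

$$|((M(t)-M_0)X)_k|\le e_k\|X\|,\qquad |(\partial_tM(t)X)_k|\le e_k'\|X\|,$$

where

$$e_k=(2h_k+\epsilon)\epsilon\le(3.58,\ 2.99,\ 2.59,\ 2.94)\times10^{-3},$$

$$e_k'=2(h_k+\epsilon)\epsilon'\le(6.64,\ 5.55,\ 3.28,\ 3.72)\times10^{-2}.$$

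Thus $\sum|l_k|e_k\le0.514$ and $\sum|l_k|e_k'\le7.77$. The first bound proves (9), so the data fix the hierarchy. Together with (10), it also shows that $M(t)$ is invertible.

*(d) Uniqueness.* Suppose that $M(t)X=M(t')X'$. If $t=t'$, then $X=X'$. Otherwise define $\xi$ by $X-X'=(t-t')X_1'\,\xi$, with components $\xi_1,\xi_2,\xi_W$.

Since $M(t)(X-X')=(M(t')-M(t))X'$, we have $|(M(t)\xi)_k|\le e_k'$. Hence $|(M_0\xi)_k|\le e_k'+e_k\|\xi\|$, and (10) gives $\|\xi\|\le7.77/0.486<16$. It follows that

$$|(M_0\xi)_k|\le G_k=(0.124,\ 0.104,\ 0.075,\ 0.085).$$

Dividing (8) by $(t-t')X_1'$, and using $s_{23}'^2c_{13}'^2\ge0.27$ in the domain, gives

$$\xi_1+4t\,Y(\xi)=\frac1{t'}\left(1-\frac{t}{s_{23}'^2c_{13}'^2}\right)>34.\tag{13}$$

On the other hand, $\tau\equiv4t/(\alpha^2\sin^22\theta_{12})\le151$. By (7),

$$|\xi_1+4t\,Y(\xi)|\le\sum_k|l_k+\tau m_k|\,G_k+16\,\tau\left(\alpha c\rho+\frac{\alpha^2c^2}{4}\right).$$

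The sum is convex in $\tau$. It is below 16.2 at $\tau=0$ and below 25.7 at $\tau=151$. The last term is below 5.4. The total is below 32, which contradicts (13). ∎

## 5. Summary

In the second order formula, four appearance probabilities are necessary and sufficient to remove the eightfold degeneracy for all true values, and Results 2 and 3 identify all the sets that do so away from the magic baseline. A JPARC run at the oscillation maximum is completed by a second constant density $\nu,\bar\nu$ pair precisely at the energies (6).

In the exact theory, three probabilities that include electron appearance cannot suffice over the full range of $\theta_{23}$. Four at 295 km do suffice in a domain containing the allowed values. I have not shown that four is the minimum within that smaller domain.

As far as uniqueness is concerned, neither a reactor experiment, nor the silver channel, nor a longer baseline is required. Statistical precision is a separate question: at short baselines $x^2$ is extracted from a small matter effect. Energy resolution and the uncertainties of the inputs have not been treated here.
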